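# A Nearly Optimal Deterministic Algorithm for Geodesic Farthest-Point Voronoi Diagrams in Polygons with Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the geodesic farthest-point Voronoi diagram of $m$ point sites in a polygon with $n$ vertices and $h$ holes. For every $h\ge 1$, the diagram can have $\Omega(nm)$ complexity. The best previous algorithm takes $O(nm\log^2(n+m)\log m)$ time [Bae and Chwa, SoCG 2009]. We give a deterministic algorithm that takes $O(nm+hm\log h+m^{1+\epsilon})$ time, for any constant $\epsilon>0$. If $m$ is polynomially bounded in $n$, this is $O(nm\log n)$ for all $h$, and it is the worst-case optimal $O(nm)$ for $1\le h=O(n/\log n)$. The term $hm\log h$ is spent only on the shortest path maps of the sites.

## 1 Introduction

Let $P$ be a polygon with $h$ holes and $n$ vertices in total, and let $S$ be a set of $m$ *sites* in $P$. The *geodesic distance* of two points is the length of a shortest path joining them in $P$. The *geodesic farthest-point Voronoi diagram* of $S$ divides $P$ according to which site is farthest.

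For $h=0$, the diagram has size $O(n+m)$, and Wang [20] computed it in optimal $O(n+m\log m)$ time. Holes change the problem substantially. Bae and Chwa [3] proved that for every $h\geq 1$ the worst-case size is $\Theta(nm)$, and they gave an $O(nm\log^2(n+m)\log m)$ time algorithm. To our knowledge, this gap of three logarithmic factors has not been narrowed since 2009.

We compute the diagram deterministically in $O(nm+hm\log h+m^{1+\epsilon})$ time. For $m\le n^{O(1)}$, this closes the gap when $1\le h=O(n/\log n)$, and leaves a single factor $\log n$ otherwise. The same bound follows for finding a smallest geodesic disk that contains $S$.

### 1.1 Related work

In simple polygons, the first algorithm was given by Aronov, Fortune, and Wilfong [1]. Improvements by Oh, Barba, and Ahn [18], Oh and Ahn [17], and Barba [4] preceded the result of [20]. Brewer and Wang [7] recently studied implicit representations of the diagram, also in simple polygons.

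With holes, the nearest-point diagram has linear size and can be built in $O((n+m)\log(n+m))$ time [14]. For the farthest-point diagram, an optimal algorithm is known in the $L_1$ metric when the obstacles are rectangles [15]. On a polyhedral surface of genus zero, Aronov et al. [2] proved a $\Theta(mn^2)$ bound on the size and gave an $O(mn^2\log^2m\log n)$ expected time algorithm.

### 1.2 Our approach

Our starting point is the key idea of Wang [20], who builds on Oh and Ahn [17]. The combinatorial structure of the diagram is found first, by fast queries that locate a point equidistant from three sites. Edges are expanded into arcs only at the end. A query is fast because points on the relevant bisectors are already known, and these points confine it to a monotone search.

In [20], the known points are supplied by a sweep, which relies on the diagram being a tree. With holes the diagram is not a tree. Moreover, a bisector may be broken into $h+1$ curves, and three sites may have two equidistant points. We show that a query can find suitable points by itself, by binary search in the *skeleton* of a shortest path map. The query then takes $O(\log^4 n)$ time. Since we can afford $O(n)$ time per site, we do not need the tentative prune-and-search of [20].

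We replace the sweep by two steps. First, a recursion based on nets finds $O(m^{1+\epsilon})$ pairs of sites that include all pairs with adjacent cells. Second, a search that follows Voronoi edges and the boundary of $P$ expands only the $O(m)$ pairs that really are adjacent.

Several ingredients have precedents. Cheong et al. [10] searched medial axes parametrically to build farthest-polygon diagrams. Three-site vertices in planar graphs are found by binary searches in [6, 13]. Lemma 4 is a counterpart, for holes, of the linear bound on the number of Voronoi edges in [2]. Our recursion is in the style of Clarkson and Shor [11].

Section 2 collects definitions and basic properties. Section 3 constructs the diagram, assuming a lemma on three-site queries, which Section 4 proves.

## 2 Preliminaries

We assume $m\ge2$ and work in the real RAM with exact algebraic operations of constant degree. The boundary $\partial P$ consists of $h+1$ disjoint simple polygons, called *boundary cycles*. We write $d(x,y)$ for the geodesic distance, $\pi(x,y)$ for a shortest path, and $d_s(x)=d(s,x)$. The *bisector* of two sites is $B(s,t)=\{x: d_s(x)=d_t(x)\}$.

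For $R\subseteq S$, let $F_R=\max_{s\in R}d_s$. The *cell* of $s\in R$ is $C_R(s)=\{x:d_s(x)=F_R(x)\}$. Its *open cell* consists of the points whose only farthest site in $R$ is $s$. The diagram $\mathrm{FVD}(R)$ is the set of points with at least two farthest sites in $R$. We want to compute $\mathrm{FVD}(S)$ as a plane graph, with all its straight and hyperbolic arcs and the sites defining them. We abbreviate $C_S(s)$ to $C(s)$.

**Shortest path maps.** The shortest path map $\mathrm{SPM}(s)$ has size $O(n)$. It can be computed in $O(n+h\log h)$ time from a triangulation of $P$ [21], and a triangulation can be computed within the same bound [8]. After $O(n)$ further time, point location gives $d_s(x)$ for any $x$ in $O(\log n)$ time [12].

The *walls* of $s$ are the arcs of $\mathrm{SPM}(s)$ whose points have more than one shortest path from $s$. The *skeleton* $\Sigma_s$ is the union of the walls and $\partial P$. Cutting $P$ along the walls gives a topological disk in which shortest paths from $s$ are unique. We use the following standard consequences (see [14, 21] for background).

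- **(M1)** $\Sigma_s$ is a connected plane graph whose only cycles are the boundary cycles. Hence a connected subset of $\Sigma_s$ meets each wall arc, and each boundary cycle, in a connected set.
- **(M2)** A *ray* of $s$ is a shortest path $\theta$ from $s$ to a point $e(\theta)\in\Sigma_s$. Every shortest path from $s$ extends to a ray. The rays correspond to the boundary points of the disk, so they form a circle $\Theta_s$, along which they vary continuously. As $\theta$ goes around $\Theta_s$, the point $e(\theta)$ makes a *tour* of $\Sigma_s$, traversing each boundary cycle once and each wall twice.
- **(M3)** Rays do not cross, and their order in $\Theta_s$ is their order in the plane. A wall point lies only on rays that end at it. The rays through any other point $x\ne s$ form an interval of $\Theta_s$.
- **(M4)** The map can be refined in linear time into $O(n)$ *wedges*, each bordering $O(1)$ others along its sides and base. A wedge has an apex $v$, two straight sides lying on shortest paths from $s$, and a base, which is an arc of $\Sigma_s$. In the wedge, $d_s(x)=d_s(v)+|vx|$. An edge of $P$ lying on a shortest path is regarded as the base of a degenerate wedge.

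**General position.** As is usual for geodesic Voronoi diagrams, we assume general position. Specifically:

- **(G1)** The sites are interior to $P$, and no three of the sites and vertices are collinear. No vertex of $P$ is equidistant from two sites or has two shortest paths from one site.
- **(G2)** $B(s,t)$ contains no vertex of the two maps and no point on walls of both. It meets their walls and $\partial P$ transversally.
- **(G3)** No point is equidistant from four sites. A point equidistant from three sites, called a *triple point*, is interior to a wedge of each of them.

**Observation 1.** *Along a shortest path from $s$, the function $d_s-d_t$ is nondecreasing and vanishes at most once.*

**Proof.** Monotonicity is the triangle inequality. If there were two zeros, then shortest paths from $s$ and from $t$ to the later zero would share their last segment. Follow them backward until they separate. The separation point is equidistant from $s$ and $t$, and one of the paths bends there. So it is a vertex of $P$, contrary to (G1). ∎

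Fix a site $s$. If a ray $\theta$ of $s$ meets $B(s,t)$, we call the unique common point $x_t(\theta)$ its *crossing point* and set $\phi_t(\theta)=d_s(x_t(\theta))$. Otherwise we set $\phi_t(\theta)=\infty$. For every $x\in\theta$,

$$d_s(x)-d_t(x)\ \text{ has the same sign as }\ d_s(x)-\phi_t(\theta). \tag{1}$$

Thus $\theta$ enters $C_R(s)$ at distance $\max_{t\in R\setminus\{s\}}\phi_t(\theta)$, if this is finite, and stays in it. Let $\Theta_s(t)$ be the closed set of rays with $\phi_t<\infty$.

**Observation 2.** *There are finitely many triple points. At a triple point $x$ of $s,t,u$, the three bisectors cross transversally, and three curves of $\mathrm{FVD}(\{s,t,u\})$ meet. Exactly one ray of $s$ contains $x$, and $\phi_t-\phi_u$ changes sign at this ray.*

**Proof.** By (G3), the three distance functions are smooth at $x$. Their gradients are unit vectors. These are distinct by the proof of Observation 1, and hence affinely independent. Also, $d_s-d_t$ and $d_s-d_u$ have positive derivatives along the ray at $x$. The claims follow from the inverse function theorem and compactness. ∎

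Consequently, $B(s,t)$ consists of disjoint simple curves across which $d_s-d_t$ changes sign. The diagram $\mathrm{FVD}(R)$ consists of *edges*, which are closed curves, end on $\partial P$, or meet in threes at *vertices*. Two sites are *adjacent in $R$* if their cells meet, in which case they share an edge.

Define
$$A_s(t)=\{y\in\Sigma_s:d_t(y)\le d_s(y)\},\qquad A^\circ_s(t)=\{y\in\Sigma_s:d_t(y)<d_s(y)\}.$$
Both sets contain the endpoint of every ray of $s$ through $t$. Moreover, $\theta\in\Theta_s(t)$ if and only if $e(\theta)\in A_s(t)$.

**Lemma 1.** *The sets $A_s(t)$ and $A_s^\circ(t)$ are connected.*

**Proof.** Let $A$ be either set, and let $V\subseteq P$ be defined by the same inequality. By Observation 1, $V$ contains the shortest paths from $t$ to all its points, so $V$ is connected. For $x\in V$, let
$$H(x)=\{y\in\Sigma_s: d_s(y)=d_s(x)+d(x,y)\}$$
be the set of endpoints of the rays through $x$. It is nonempty and connected by (M2) and (M3), and it lies in $A$ by Observation 1.

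Suppose $A$ is partitioned into nonempty relatively closed sets $A_1,A_2$. Then the sets $V_i=\{x\in V:H(x)\subseteq A_i\}$ partition $V$. They are nonempty because $y\in H(y)$ for $y\in A$.

Let $x_j\in V_i$ converge to $x\in V$, and choose $y_j\in H(x_j)$. A subsequence of the $y_j$ converges to some $y\in H(x)\subseteq A$. Then $y\in A_i$, so $x\in V_i$. Thus both $V_i$ are closed in $V$, which contradicts the connectivity of $V$. ∎

**Lemma 2.** *There are no four rays $\theta_1,\theta_2,\theta_3,\theta_4$ of $s$, in this cyclic order, such that $\phi_t<\phi_u$ at $\theta_1,\theta_3$, while $\phi_u\le\phi_t$ and $\phi_u<\infty$ at $\theta_2,\theta_4$.*

**Proof.** Suppose otherwise. Let $x_i$ be the first point of $\theta_i$ at which $d_s=\min\{d_t,d_u\}$. By Observation 1, we have $d_t\le d_s$ and $d_t<d_u$ on $\beta=\pi(x_1,t)\cup\pi(t,x_3)$. Likewise, $d_u\le d_s$ and $d_u\le d_t$ on $\beta'=\pi(x_2,u)\cup\pi(u,x_4)$. Hence $\beta$ and $\beta'$ are disjoint, and neither meets $\theta_i$ before $x_i$.

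The four prefixes ending at the points $x_i$ are distinct. For instance, if the first and third were equal, then by (M3) one of $\theta_2,\theta_4$ would have the same prefix, although $\beta\cap\beta'=\emptyset$. No prefix extends another, by the choice of the $x_i$.

After being shortened slightly, the prefixes therefore form a plane tree with four leaves in the order $1,2,3,4$. Outside the tree, leaves $1,3$ and leaves $2,4$ are joined by disjoint paths, through $\beta$ and $\beta'$. This is impossible in the plane. ∎

## 3 Computing the farthest Voronoi diagram FVD(S)

The algorithm begins by computing $\mathrm{SPM}(s)$ for every $s\in S$. It then works with the following query. For distinct sites $s,t,u$, split $\Theta_s(t)$ into
$$K_s(t,u)=\{\theta:\phi_t(\theta)<\phi_u(\theta)\},\qquad L_s(t,u)=\{\theta:\phi_u(\theta)\le\phi_t(\theta)<\infty\}.$$
A ray of $\Theta_s(t)$ is in $K_s(t,u)$ exactly when $u$ is farther than $s$ and $t$ from its crossing point. The set $L_s(t,u)$ is closed, and by Lemma 2 the two sets do not interleave.

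Let $I_s(t,u)$ be the smallest closed interval of $\Theta_s$ that contains $L_s(t,u)$ and avoids $K_s(t,u)$. By convention, it is empty if $L_s(t,u)$ is empty, and it is all of $\Theta_s$ if $K_s(t,u)$ is empty. We prove the next lemma in Section 4.

**Lemma 3.** *After $O(n)$ preprocessing time per shortest path map, the following are possible for any distinct sites $s,t,u$.*

1. *In $O(\log^2n)$ time, given $\theta\in\Theta_s$, compute $x_t(\theta)$ if it exists, the first ray $\mathrm{next}_t(\theta)$ of $\Theta_s(t)$ at or after $\theta$, and the last ray $\mathrm{prev}_t(\theta)$ of $\Theta_s(t)$ at or before $\theta$.*
2. *In $O(\log^4n)$ time, compute $I_s(t,u)$.*

We can also test whether an open interval meets $\Theta_s(t)$, by applying $\mathrm{next}_t$ and $\mathrm{prev}_t$ to one of its rays.

### 3.1 Sectors

Let $s,t\in R\subseteq S$. A *sector of $s$ in $R$ with label $t$* is a connected component $I$ of
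$$\bigcap_{u\in R\setminus\{s,t\}}I_s(t,u).$$
For $|R|=2$, the intersection is $\Theta_s$. We denote the sector by $(s,t,I)$. Its end rays, if any, belong to $\Theta_s(t)$.

Whenever the complement of $I_s(t,u)$ is nonempty, it contains a ray of $K_s(t,u)$. This gives the following criterion.

> (★) A closed interval with both ends in $\Theta_s(t)$ lies in a sector with label $t$ if and only if $\phi_t\ge\phi_u$ throughout the interval for all $u\in R\setminus\{s\}$.

Call a ray *live* if it meets $C_R(s)$. A live ray lies in a sector with label $t$ exactly when $t$ maximizes $\phi$ at that ray. Conversely, every ray of $I\cap\Theta_s(t)$ is live, and its crossing point is in $C_R(s)\cap C_R(t)$. A sector can thus represent many edges of one bisector, separated by holes.

By Observation 2, each sector contains a live ray at which its label is the only maximizer. If an end ray of a sector lies in a sector of $s$ with another label, then its crossing point is a triple point, and the two sectors abut there. So the sectors of $s$ have disjoint interiors.

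**Lemma 4.** *Let $R\subseteq S$ and $|R|\ge2$.*

1. *At most $3|R|$ pairs of sites are adjacent in $R$.*
2. *If the sectors of $s$ have $j$ distinct labels, then $s$ has at most $2j$ sectors.*

*Consequently, there are $O(|R|)$ sectors in total.*

**Proof.** (1) Take two points in the open cell of $s$. Following rays through them, we reach points $y,y'\in\Sigma_s$ without leaving the open cell. Consider a simple path from $y$ to $y'$ in $\Sigma_s$. Each wall point on it is $y$, is $y'$, or separates them in $\Sigma_s$. By Lemma 1, it lies in $A_s^\circ(u)$ for every $u\in R\setminus\{s\}$, and hence in the open cell. So the open cell becomes connected once we link its portions that touch a common boundary cycle.

Suppose points $a,a'$ of the open cell of $s$ and points $b,b'$ of the open cell of $t$ interleave on a boundary cycle. Then $d_t<d_s$ on $\pi(a,t)\cup\pi(t,a')$, and $d_s<d_t$ on $\pi(b,s)\cup\pi(s,b')$. These would be disjoint paths in $P$ with interleaved ends on one boundary cycle, which is impossible.

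Hence all links can be drawn outside $P$ without crossings. We obtain disjoint connected regions, one for each nonempty cell, so the adjacency graph is planar.

(2) By Lemma 2, the cyclic sequence of labels has no subsequence $t,u,t,u$. By the standard bound for Davenport–Schinzel sequences of order two [19], it suffices to show that two distinct consecutive sectors have different labels.

Suppose both have label $t$, and let $J=(\theta_1,\theta_2)$ be the open interval between them. It contains no live ray. By (★), it contains a ray of $\Theta_s(t)$.

Each point $y_i=e(\theta_i)$ is in $C_R(s)$ and is a limit of points outside $C_R(s)$. So another site of $R$ ties with $s$ at $y_i$. Since $\phi_t(\theta_i)$ is maximal, $t$ ties there as well, and by (G3) it is the only such site. Thus the points of $e(J)$ near $y_1$ and $y_2$ are outside $A_s(t)$. By (G2), neither $y_i$ is a vertex of the map.

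Any point separating $y_1$ from $y_2$ in $\Sigma_s$ would lie in $C_R(s)$ by Lemma 1, and would be visited by $e(J)$. So there is no such point. Therefore either $y_1=y_2$ is a wall point, or $y_1$ and $y_2$ are distinct points of one boundary cycle. In both cases, the part $e(J)$ of the tour is a component of $\Sigma_s\setminus\{y_1,y_2\}$.

The connected set $A_s(t)$ contains $y_1$ and avoids this component near both $y_i$. It therefore avoids the whole component. This contradicts $J\cap\Theta_s(t)\neq\emptyset$. ∎

**Lemma 5.** *Given $s$ and a nonempty set $N\subseteq S\setminus\{s\}$ of size $k$, the sectors of $s$ in $N\cup\{s\}$ can be computed in $O(k\log(2k)\log^4n)$ time.*

**Proof.** Halve $N$ and recurse. By Lemma 4, the two sorted lists have $O(k)$ sectors, so $O(k)$ pairs of them intersect. For each intersecting pair $(s,t,I)$, $(s,u,I')$, form $I\cap I'\cap I_s(t,u)$ with label $t$, and $I\cap I'\cap I_s(u,t)$ with label $u$. Shrink each resulting interval to its first and last rays that meet the bisector of its label, and discard it if there are none.

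By (★), each remaining interval lies in a sector with its label. Every live ray with maximizer $t$ is covered by an interval with label $t$. Hence two successive intervals with label $t$ are to be joined exactly when no ray of $\Theta_s(t)$ lies strictly between them. The merge makes $O(k)$ calls to Lemma 3. ∎

### 3.2 Finding candidate pairs

We use the following result of Chazelle and Matoušek [9]. Suppose a set system on $k$ elements induces $O(|Y|^d)$ sets on every subset $Y$, and these can be listed in $O(|Y|^{d+1})$ time, where $d$ is a constant. Then, for every constant $r\ge2$, one can find deterministically in $O(k)$ time a *net* of size $O(r\log r)$ that meets every set with more than $k/r$ elements. The constant in the size bound depends only on $d$.

**Lemma 6.** *For any constant $\delta>0$, we can compute in $O(m^{1+\delta}\log^4n)$ time a set of $O(m^{1+\delta})$ pairs that contains all pairs adjacent in $S$.*

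**Proof.** We describe a recursive procedure for a set $Q\subseteq S$ of size $k$. Let $r$ be a large constant. If $k$ is below a threshold depending on $r$, we report all pairs of $Q$.

**The net.** Consider the sets $\{u\in Q:d_u(x)>\rho\}$, for $x\in P$ and $\rho\in\mathbb R$. Let $W$ be the intersection of such a set with $Y\subseteq Q$. The sets $Y$ and $Y\setminus\{s\}$ all arise in this way, so suppose $|Y\setminus W|\ge2$.

Let $s$ be a site of $Y\setminus W$ farthest from $x$, and let $\theta$ be a ray of $s$ through $x$. Let $t$ maximize $\phi_t(\theta)$ over $Y\setminus(W\cup\{s\})$. By (1), we have $\theta\in\Theta_s(t)$ and
$$W=\{u\in Y\setminus\{s,t\}:\theta\notin I_s(t,u)\}.$$
Conversely, every set of this form with $\theta\in\Theta_s(t)$ arises from $x=x_t(\theta)$ and $\rho=d_s(x)$.

For fixed $s,t$, the ends of the intervals $I_s(t,u)$ divide $\Theta_s$ into $O(|Y|)$ parts, and we can test which parts meet $\Theta_s(t)$. So there are $O(|Y|^3)$ sets $W$, and we can list them in $O(|Y|^4\log^4n)$ time. In $O(k\log^4n)$ time we thus obtain $R\subseteq Q$, with $2\le|R|=O(r\log r)$, such that

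$$|\{u\in Q:d_u(x)>F_R(x)\}|\le k/r\quad\text{for all }x\in P. \tag{2}$$

**Conflicts.** Compute the $O(r\log r)$ sectors of $R$. If a sector is a whole circle, cut it at a ray of $\Theta_s(t)$, which then serves as both its ends. A site $u\in Q\setminus R$ *conflicts* with $(s,t,I)$ at the rays of $I\setminus I_s(t,u)$. We compute all these sets, each of which consists of at most two intervals.

At a ray $\theta\in I\cap\Theta_s(t)$, a conflict means $d_u>F_R$ at the crossing point. So at most $k/r$ sites conflict there, by (2). A conflict at any other ray of $I$ implies one at $\mathrm{next}_t(\theta)$ or $\mathrm{prev}_t(\theta)$, both of which are in $I$. Hence at most $2k/r$ sites conflict at any ray.

Call a conflict *inner* if $u$ conflicts with the sector but at neither end. We claim that $u$ has inner conflicts with at most two sectors.

Suppose it has one with $(s,t,I)$. Then the complement of $I_s(t,u)$ lies in $I$. So every point of $B(s,t)$ with $d_u>d_s$ is in $C_R(s)\cap C_R(t)$. Now let $x\in\mathrm{FVD}(R)$ satisfy $d_u(x)>F_R(x)$. By symmetry, assume $d_s(x)\ge d_t(x)$.

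The path $\pi(s,x)$ meets $B(s,t)$ at a point $x_0$. By Observation 1, $d_u(x_0)>d_s(x_0)$, and so $x_0\in C_R(s)$. If $x\ne x_0$, Observation 1 would put $x$ in the open cell of $s$. Therefore $x\in B(s,t)$.

Every conflict of $u$ yields such a point $x$ on an edge of the sector's two sites, and we may move $x$ slightly along the edge to avoid triple points. Hence all sectors in conflict with $u$ belong to the pair $\{s,t\}$. Only one sector of $s$ can contain the complement of $I_s(t,u)$, and similarly for $t$. This proves the claim.

The number of conflicting pairs of a site and a sector is therefore at most $2k+O(r\log r)\cdot 2k/r=O(k\log r)$.

**The recursion.** In each sector, sort the ends of the conflict intervals, and cut the sector at every $\lceil k/r\rceil$-th end. This gives $O(r\log r)$ closed pieces in total. A site that conflicts somewhere in a piece conflicts at its first ray, conflicts at all rays just after its first ray, or has an interval end in its interior. So $O(k/r)$ sites conflict in each piece. For each piece, we recurse on the set $Q'$ formed by these sites and $R$.

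For correctness, let $a,b$ be adjacent in $Q$, and choose a point $x$ of a common edge that is not a triple point. Let $s$ be a farthest site of $x$ in $R$. A ray $\theta$ of $s$ through $x$ lies in a sector $(s,t,I)$ of $R$. If $a\notin R$, then by (1),
$$\phi_a(\theta)\ge d_s(x)\ge\phi_t(\theta).$$
At least one inequality is strict, because $x$ is not a triple point. So $a$ conflicts at $\theta$. The same holds for $b$. Hence both sites belong to the set $Q'$ of the piece containing $\theta$, and they are adjacent in $Q'$.

The running time satisfies
$$T(k)\le c\,r\log r\cdot T(ck/r)+O(k\log k+k\log^4n),$$
where $c$ does not depend on $r$. For sufficiently large $r$, this gives $T(k)=O(k^{1+\delta}\log^4n)$. The number of reported pairs is bounded in the same way. ∎

### 3.3 Constructing the edges

We need two more geometric facts.

**Lemma 7.** *The bisector $B(s,t)$ meets each boundary cycle at most twice, and it can be computed explicitly in $O(n)$ time.*

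**Proof.** By Lemma 1, (M1), and (G2), the bisector meets each boundary cycle and each wall arc of $s$ at most twice. By Observation 1, it meets each side of a wedge of $s$ at most once. The same holds for $t$. Thus it changes wedges $O(n)$ times in the two maps. Within a pair of wedges it is part of a hyperbola or a line, so we can trace it in constant time per change.

We find its points on $\partial P$ in $O(n)$ time by merging the two subdivisions of $\partial P$. It remains to find closed components. Shortest paths from $s$ and $t$ to a point of such a component reach it from opposite sides and do not meet it earlier. So the component separates $s$ from $t$, and it contains the midpoint of $\pi(s,t)$. We trace from this midpoint and from the points on $\partial P$. ∎

**Lemma 8.** *All edges of $\mathrm{FVD}(S)$ lie in one connected component of $\mathrm{FVD}(S)\cup\partial P$.*

**Proof.** Otherwise, some Jordan curve $\gamma$ avoids $\mathrm{FVD}(S)\cup\partial P$ and has edges on both sides. Since $P$ is connected, $\gamma$ lies in $P$, and hence in the open cell of a single site $s$.

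Each $x\in\mathrm{FVD}(S)$ satisfies $d_s(x)\le d_t(x)$ for some $t\neq s$. This inequality holds all along $\pi(s,x)$, which therefore avoids $\gamma$. So the whole diagram is on the same side of $\gamma$ as $s$, a contradiction. ∎

**Preparation.** Let $N(s)$ be the set of sites paired with $s$ by Lemma 6. If it is nonempty, compute the sectors of $s$ in $N(s)\cup\{s\}$ by Lemma 5. From now on, "sector" refers to these.

Whenever two sectors of $s$ with labels $t,u$ share an end ray, record its crossing point as a *cut point* of $B(s,t)$ and $B(s,u)$. Each cut point is a triple point.

Also cut $\partial P$ at the ends of the walls of $s$ and at the endpoints of the end rays of its sectors. This gives $O(n+|N(s)|)$ *boundary intervals* of $s$. Each receives the label of the sector containing its rays, if there is one.

The sectors may describe regions that are not part of $C(s)$. They are nevertheless correct wherever we shall use them.

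**Observation 3.** *If a ray $\theta$ of $s$ meets $C(s)$, then it lies in a sector. For every sector containing $\theta$, the label $t$ is adjacent to $s$ in $S$, and $\theta$ enters $C(s)$ at $x_t(\theta)$. Every vertex of $\mathrm{FVD}(S)$ is a cut point of its three bisectors.*

**Proof.** Every site that maximizes $\phi$ at $\theta$ over $S\setminus\{s\}$ is adjacent to $s$, so it belongs to $N(s)$. Thus the maximizers over $N(s)$ and over $S\setminus\{s\}$ are the same. At a ray through a vertex of $C(s)$, there are two of them. ∎

**Opening a pair.** To *open* $\{s,t\}$, we compute $B(s,t)$ by Lemma 7 and split it at its cut points into *pieces*. A cut point is located by binary search, as the arcs within a wedge of $s$ are ordered by angle around its apex. We store the ends of $B(s,t)$ on $\partial P$ in a table indexed by boundary cycle.

We then scan the boundary intervals of $s$ with label $t$ and those of $t$ with label $s$. Using the table, we link each to the at most two ends that it contains. No pair is opened twice.

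If an interior point of a piece is in $C(s)\cap C(t)$, then the piece is an edge of $\mathrm{FVD}(S)$. Indeed, along $B(s,t)$ the two sites can cease to be farthest only at a vertex, and every vertex is a cut point. Conversely, any cut point reached along an edge is a vertex.

**The search.** Take any $x\in P$, and find a farthest site $s$ by examining all sites. A ray of $s$ through $x$ and Observation 3 give an adjacent site $t$ and a point of the diagram on $B(s,t)$. Opening $\{s,t\}$ gives a first edge.

For each newly found edge, say between $s$ and $t$, we process both ends as follows.

- **The end is a vertex with third site $u$.** We open $\{s,u\}$ and $\{t,u\}$, and look up the vertex in a dictionary of cut points. On each of the two bisectors, the new edge is the incident piece along which the remaining site is nearer.
- **The end is on $\partial P$.** We walk along $\partial P$ in the direction that enters $C(s)$, through the boundary intervals of $s$. By Observation 3, the current interval has a label $u$ adjacent to $s$, and a point reached by the walk is on the diagram exactly when it is on $B(s,u)$. We open $\{s,u\}$ and check whether an end of $B(s,u)$ lies ahead in this interval. If so, the first such end belongs to the next edge, and we stop. Otherwise, we pass to the next interval. We walk in the opposite direction in the same way, with $t$ in place of $s$.

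The search reports only edges of $\mathrm{FVD}(S)$. Once it reaches a boundary cycle, it finds all edges ending on that cycle. By Lemma 8, it finds every edge.

**Running time.** Only pairs adjacent in $S$ are opened. By Lemmas 4 and 7, their bisectors take $O(nm)$ time in total and have $O((h+1)m)$ ends on $\partial P$. Each boundary interval is scanned at most once for linking and is visited by $O(1)$ walks. All this takes $O(nm+m^{1+\delta})$ time.

The candidates, sectors, and cut points take $O(m^{1+\delta}\log m\log^4n)$ time. With $\delta=\epsilon/3$, we have
$$m^{\delta}\log m\log^4n\le m^{2\delta}\log^2m+\log^8n=O(m^{\epsilon}+n).$$
Adding the time for the shortest path maps gives our main result.

**Theorem 1.** *For any constant $\epsilon>0$, the geodesic farthest-point Voronoi diagram of $m$ sites in general position in a polygon with $n$ vertices and $h$ holes can be computed deterministically in $O(nm+hm\log h+m^{1+\epsilon})$ time. If the shortest path maps of the sites are given, the time is $O(nm+m^{1+\epsilon})$.*

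**Corollary 1.** *A smallest geodesic disk containing $S$ can be computed within the same bounds.*

**Proof.** At a point of an open cell, $F_S$ decreases when we move toward the farthest site. So $F_S$ attains its minimum on the diagram. We minimize it over each of the $O(nm)$ arcs in constant time. ∎

## 4 Algorithm for Lemma 3

Fix $s$ and $t$, and write $f=d_s-d_t$. Section 4.1 searches rays and skeletons for zeros of $f$, which proves the first part of the lemma. Section 4.2 uses these searches for the three-site query.

### 4.1 Searching for bisector points

We use the sequential form of Megiddo's parametric search [16].

**Observation 4.** *Suppose an algorithm computes a bit from a parameter $\lambda\in[a,b]$ in $q$ steps, and each branch tests a semialgebraic condition on $\lambda$ of constant complexity. If the bit is $0$ at $a$ and $1$ at $b$, then a parameter at which it switches from $0$ to $1$ can be found in $O(q^2)$ time.*

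**Proof.** Simulate the algorithm, keeping an interval with value $0$ at its left end and $1$ at its right end. On its interior, all branches simulated so far have fixed outcomes. The next branch has $O(1)$ critical parameters. Run the algorithm on those inside the interval, and keep a subinterval with the same invariant. At the end, the bit is constant on the interior, so one endpoint is a switch. ∎

Consider a path of $O(n)$ arcs of constant complexity, each accessible by its index in $O(\log n)$ time. Suppose $f<0$ at its start and $f\ge0$ at its end. Binary search finds one arc with the same property. Observation 4, applied to the test $f\geq0$, then finds a zero on that arc. The total time is $O(\log^2n)$.

Level-ancestor queries [5] in the shortest path tree give this kind of access to a ray. So $x_t(\theta)$ can be computed in $O(\log^2n)$ time. A ray through a given point is found in $O(\log n)$ time, by locating the point in a wedge and extending its last segment.

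**Lemma 9.** *Let $w$ be any site, and let $y,y'\in\Sigma_w$ satisfy $f(y)<0\le f(y')$. In $O(\log^2n)$ time, we can find a set $Z$ of at most two zeros of $f$ that meets every path from $y$ to $y'$ in $\Sigma_w$. If $w=s$, then $Z$ is the boundary of the component of $\Sigma_s\setminus A_s(t)$ containing $y$.*

**Proof.** Contracting the boundary cycles turns $\Sigma_w$ into a tree. The tree path from $y$ to $y'$ gives points $y=p_0,p_1,\dots,p_j=y'$ that every path from $y$ to $y'$ must visit. Two consecutive points are joined by a wall arc or lie on a common boundary cycle. With linear preprocessing for common-ancestor and level-ancestor queries, any $p_i$ is accessible in $O(\log n)$ time.

Binary search finds $i$ with $f(p_i)<0\le f(p_{i+1})$. If these points are joined by a wall arc, we find a zero on it. Otherwise, we find a zero on each of the two arcs of the boundary cycle from $p_i$ to $p_{i+1}$. These zeros form $Z$.

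Suppose $w=s$. By Lemma 1 and (M1), $A_s(t)$ meets the wall arc or cycle in a connected set that contains $p_{i+1}$ but not $p_i$. So each search finds the first point of this set in its direction from $p_i$. Since $A_s(t)$ is connected, it avoids the component of $\Sigma_s\setminus Z$ containing $p_i$. This component also contains $y$. ∎

We can now compute $\mathrm{next}_t(\theta)$ and $\mathrm{prev}_t(\theta)$. Both equal $\theta$ if $f(e(\theta))\ge0$. Otherwise, apply Lemma 9 with $w=s$ and $y=e(\theta)$, taking for $y'$ the endpoint of a ray through $t$. In either direction, the tour first enters $A_s(t)$ at a point of $Z$. So both answers are among the at most four rays that end in $Z$. This proves Lemma 3(1).

### 4.2 Proving Lemma 3

It remains to compute $I_s(t,u)$. A point $x\in B(s,t)$ is a *far witness* if $d_u(x)>d_s(x)$, and a *near witness* otherwise. A ray of $s$ through a far witness is in $K_s(t,u)$, and one through a near witness is in $L_s(t,u)$. Witnesses play the role of the bisector points supplied by the sweep in [20].

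**Lemma 10.** *In $O(\log^2n)$ time, we can find a far witness or report that none exists. The same holds for a near witness.*

**Proof.** *Far witness.* Take rays of $u$ through $s$ and through $t$, with endpoints $\hat s$ and $\hat t$. On their portions from $s$ to $\hat s$ and from $t$ to $\hat t$, we have $d_u>\min\{d_s,d_t\}$. Note that $f(s)<0<f(t)$. If $f(\hat s)\ge0$ or $f(\hat t)\le0$, then one of these portions contains a zero of $f$. We find it, and it is a far witness.

Otherwise, apply Lemma 9 to $\hat s$ and $\hat t$ in $\Sigma_u$, and test the points of $Z$. To see that this suffices, suppose a far witness exists. A ray of $u$ through it ends in $A_u^\circ(s)\cap A_u^\circ(t)$, by Observation 1. By Lemma 1, the union $A_u^\circ(s)\cup A_u^\circ(t)$ is then connected.

This union contains $\hat s$ and $\hat t$, so it contains a point $z\in Z$. At this point, $d_u(z)>\min\{d_s(z),d_t(z)\}=d_s(z)$. Thus $z$ is a far witness.

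*Near witness.* The definition is symmetric in $s$ and $t$, so we may assume $f(u)\le0$. Take a ray of $s$ through $u$, with endpoint $\hat u$. We have $d_u<d_s$ from $u$ to $\hat u$. If $f(\hat u)\ge0$, this portion contains a zero of $f$, which is a near witness.

Otherwise, use Lemma 9 to find the boundary $Z$ of the component of $\Sigma_s\setminus A_s(t)$ containing $\hat u$, and test its points. If a near witness exists, a ray of $s$ through it ends in $A_s(t)\cap A_s(u)$. The connected set $A_s(u)$ then contains both $\hat u$ and a point outside the component. So it contains a point of $Z$, which is a near witness. ∎

If there is no near witness, then $I_s(t,u)$ is empty. If there is no far witness, it is $\Theta_s$. Otherwise, we have rays $\theta_K\in K_s(t,u)$ and $\theta_L\in L_s(t,u)$.

Consider the interval from $\theta_K$ to $\theta_L$. By Lemma 2, its rays in $K_s(t,u)$ precede its rays in $L_s(t,u)$. Hence the predicate
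$$\mathrm{prev}_t(\theta)\in L_s(t,u)$$
is false before the first ray of $I_s(t,u)$, and true from that ray on. We can evaluate it in $O(\log^2n)$ time, using Lemma 3(1) and one distance query for $u$. Binary search over the wedges of $s$ therefore confines the switch to a single base.

We parameterize this base and apply Observation 4 to the evaluation algorithm. That algorithm contains parametric searches of its own, but they are not nested further. Every point it handles is determined by the parameter and $O(1)$ stored arcs, apexes, and point-location tests. Its branches thus have constant complexity, and we find the first ray of $I_s(t,u)$ in $O(\log^4n)$ time.

The last ray is found symmetrically, using $\mathrm{next}_t$ on the interval from $\theta_L$ to $\theta_K$. This completes the proof of Lemma 3.

**Remark.** Theorem 1 leaves two cases in which we do not claim optimality. If $h=\omega(n/\log n)$, the $m$ shortest path maps dominate the $O(nm)$ term. Any faster way to compute them together would improve the bound directly. If $m$ is superpolynomial in $n$, the term $m^{1+\epsilon}$ can dominate and can exceed the bound of [3]. We do not know whether it can be replaced by $m\log m$.
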